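\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Span}{Span}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\cone}{\widehat{\Omega}}
\newcommand{\abs}[1]{\left|#1\right|}
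\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Projective characterizations of the unit ball]{A short proof of Zimmer's projective characterization of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zimmer proved that a proper domain in complex or quaternionic projective space is a ball if its boundary is $C^1$ and its limit set spans. We give a short elementary proof, which reads the Hermitian form off the tangent hyperplanes at finitely many limit points. We also reprove his companion theorem on $C^2$ domains, and show that there one limit point suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Kb$ be one of $\Rb$, $\Cb$, $\Hb$, let $d \geq 1$, and let $V=\Kb^{d+1}$, with scalars acting on the right and matrices on the left. For an open set $\Omega \subset \Pb(V)$, write $\Aut(\Omega)$ for the group of projective transformations which map $\Omega$ onto itself. The \emph{limit set} $\Lc(\Omega)$ consists of the boundary points of the form $\lim g_n p$, with $g_n \in \Aut(\Omega)$ and $p \in \Omega$. The model example is the ball
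\[
\Bc = \left\{ [z_0 : \dots : z_d] : \abs{z_0}^2 > \abs{z_1}^2+\dots+\abs{z_d}^2 \right\},
\]
all of whose boundary points are limit points.

\begin{definition}
A \emph{proper domain} is a non-empty connected open subset of $\Pb(V)$ whose closure misses some projective hyperplane. Equivalently, it is a bounded domain in some affine chart.
\end{definition}

Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}[{Zimmer \cite[Theorem 1.2]{Z2016}}]\label{thm:C1}
Let $\Kb=\Cb$ or $\Hb$, and let $\Omega \subset \Pb(V)$ be a proper domain whose boundary is $C^1$. If the lines in $\Lc(\Omega)$ span $V$, then some projective transformation maps $\Omega$ onto $\Bc$.
\end{theorem}

The proof rests on one inequality. Describe the inward conormal of the boundary at $[v]$ as the real part of a $\Kb$-linear functional $f$. By following conormals along a divergent sequence of automorphisms, we find for each limit point a vector $e$ representing it, and a functional $\phi$ defining its tangent hyperplane, such that
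\[
\phi(v)f(e) \text{ is real and non-negative at \emph{every} boundary point } [v].
\]
In particular the linear vector field $v \mapsto e\,i\,\phi(v)$ is tangent to the boundary. Inserting the flow of this field into the inequality for a second limit point gives an identity, which says that $f$ depends conjugate-linearly on $v$, up to scale. The trivial relation $f(v)=0$ is then a Hermitian equation for $\partial \Omega$.

The second main result of \cite{Z2016}, Theorem 1.6 there, treats $C^2$ domains having two limit points with different tangent $\Kb$-hyperplanes. The original proof of Theorem~\ref{thm:C1} depends on it. Ours does not, but in the last section we prove it as well, in a stronger form.

\begin{theorem}\label{thm:C2}
Let $\Kb=\Rb$, $\Cb$, or $\Hb$, and let $\Omega \subset \Pb(V)$ be a proper domain whose boundary is $C^2$. If $\Lc(\Omega) \neq \emptyset$, then some projective transformation maps $\Omega$ onto $\Bc$.
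\end{theorem}

Both proofs use only linear algebra, calculus, and the existence and uniqueness theorems for ordinary differential equations.

\section{Some earlier work}

Nothing quoted in this section is used in the proofs. Statement numbers for \cite{Z2016} refer to the arXiv version.

\subsection{Complex and quaternionic projective space}
Zimmer first obtained the conclusion of Theorem~\ref{thm:C1} for divisible $\Cb$-convex domains with $C^1$ boundary \cite{Z2013}. The only earlier proof of the full theorem that we know of is the one in \cite{Z2016}. It uses a Hilbert-type metric to show that $\Aut(\Omega)$ acts properly, and then shows that divergent sequences of automorphisms have limits of rank one. Next it analyzes bi-proximal automorphisms, produces them with Brouwer's fixed point theorem, and rescales by them to obtain further automorphisms. These make $\Lc(\Omega)$ a closed orbit of a Lie group, hence a smooth manifold. A tangent space computation gives $\Lc(\Omega)=\partial\Omega$, and finally the $C^2$ theorem applies.

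We keep two of Zimmer's ideas. Proposition~\ref{prop:limits} on rank one limits, and the use of the dual set to prove it, come from \cite[Proposition 5.1]{Z2016}. We give a shorter proof which needs no metric. The unipotent automorphisms of Corollary~\ref{cor:flow} appear in \cite{Z2013} and \cite[Theorem 8.2]{Z2016}, where they are found by rescaling at the fixed points of a bi-proximal element. The new steps are Propositions~\ref{prop:positive} and~\ref{prop:identity}. They make bi-proximal elements, the fixed point theorem, the Lie theory, and the passage through higher regularity unnecessary.

\subsection{Real projective space}
Theorem~\ref{thm:C1} has no real analogue, as is shown by the strictly convex divisible domains which are not ellipsoids; see \cite{B2004}. The real case of Theorem~\ref{thm:C2} was proved by Soci\'e-M\'ethou \cite{SM2002} for strongly convex domains. Jo \cite{J2008} and Yi \cite{Y2008} need regularity and strong convexity only near one limit point, and Nikolov and Thomas \cite{NT} gave a short proof of that result. Theorem~\ref{thm:C2} assumes regularity everywhere, but assumes nothing about curvature.

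\subsection{Holomorphic automorphisms}
The prototype of these results is the ball theorem of Wong \cite{W1977} and Rosay \cite{R1979}. Our proof of Theorem~\ref{thm:C2} is a projective instance of the scaling method from that subject; see Pinchuk \cite{P1991}.

\section{Preliminaries}

From now on $\Omega$ is a proper domain with $C^1$ boundary. As usual, this means that near each boundary point $\Omega$ is the set where some $C^1$ function with non-zero derivative is positive. In particular $\Omega$ is the interior of $\overline{\Omega}$.

\begin{remark}
It is equivalent to ask only that $\partial \Omega$ be an embedded $C^1$ hypersurface. Indeed, each component of a compact hypersurface in an affine chart separates the chart, and the connected set $\Omega$ lies on one side of it.
\end{remark}

\subsection{Notation}
Let $\cone$ and $\Sigma$ be the preimages of $\Omega$ and $\partial \Omega$ in $V \setminus \{0\}$, and let $G \leq \GL(V)$ be the preimage of $\Aut(\Omega)$. We use the same symbol for a subspace of $V$ and its projectivization. The $\Kb$-linear functionals on $V$ form a left vector space $V^*$. Composition is written as a product, and for $e \in V$ and $\phi \in V^*$ the map $v \mapsto e\,\phi(v)$ is written $e\phi$. For $a \in \Kb$, the inequality $a \geq 0$ includes the assertion that $a$ is real. Recall that $\Real(ab)=\Real(ba)$ for all $a,b \in \Kb$.

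\subsection{Conormals}
Each $\Rb$-linear map $V \to \Rb$ equals $\Real f$ for a unique $f \in V^*$.

\begin{definition}
A pair $(v,f) \in \Sigma \times V^*$ is \emph{conormal} if $\Real f$ vanishes on $T_v\Sigma$ and is positive on the vectors pointing into $\cone$ at $v$.
\end{definition}

For each $v \in \Sigma$ such an $f$ exists, and it is unique up to a positive factor.

\begin{observation}\label{obs:conormal}\
\begin{enumerate}
\item The conormal pairs form a closed subset of $(V \setminus\{0\}) \times (V^* \setminus \{0\})$.
\item If $(v,f)$ is conormal, then $f(v)=0$.
\item If $(v,f)$ is conormal, then so are $(gv,fg^{-1})$ and $(v\lambda, t\lambda^{-1}f)$, for all $g \in G$, $\lambda \in \Kb\setminus\{0\}$, and $t>0$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) is the continuity of the inward unit normal. For (2), the line $v\Kb$ is tangent to $\Sigma$ at $v$, so $\Real(f(v)\lambda)=0$ for all $\lambda$. For (3), both $g$ and right multiplication by $\lambda$ are $\Rb$-linear maps preserving $\cone$, and $\Real f(w\lambda^{-1}) = \Real(\lambda^{-1}f(w))$.
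\end{proof}

Thus $H_x := \ker f$ depends only on $x=[v]$, and contains $x$. It is the \emph{tangent $\Kb$-hyperplane} at $x$.

\subsection{The dual set}
Let $\Omega^* \subset V^*$ be the set of functionals with no zero in $\cone$. It is invariant under composition with elements of $G$.

\begin{observation}\label{obs:dual}\
\begin{enumerate}
\item $\Omega^*$ spans $V^*$ and is closed in $V^* \setminus \{0\}$.
\item If $\phi \in \Omega^*$ vanishes at $x \in \overline{\Omega}$, then $x \in \partial\Omega$ and $\ker \phi = H_x$.
\end{enumerate}
\end{observation}

\begin{proof}
The functionals with no zero on $\overline{\Omega}$ form a non-empty open set, so $\Omega^*$ spans. It is closed because meeting the open set $\Omega$ is an open condition on hyperplanes.

In (2), clearly $x \notin \Omega$. Let $(v,f)$ be conormal with $[v]=x$. If $\ker\phi \neq \ker f$, choose $w \in \ker \phi$ with $f(w)=1$. For small $t>0$ the vector $v+tw$ lies in $\cone \cap \ker\phi$, a contradiction.
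\end{proof}

\section{Limits of automorphisms and a positivity property}

\begin{proposition}\label{prop:limits}
For each $x \in \Lc(\Omega)$ there are $y \in \Lc(\Omega)$ and $g_n \in G$ such that $r_n := \norm{g_n} = \norm{g_n^{-1}} \to \infty$ and the limits
\[
T = \lim g_n/r_n, \qquad S = \lim g_n^{-1}/r_n
\]
exist and satisfy
\[
\im T = x, \quad \ker T = H_y, \qquad \im S = y, \quad \ker S = H_x.
\]
Moreover, $H_x$ and $H_y$ are disjoint from $\Omega$.
\end{proposition}

\begin{proof}
Choose $p \in \Omega$ and $g_n \in G$ with $g_np \to x$. Multiply $g_n$ by a positive number so that $g_n$ and $g_n^{-1}$ have the same operator norm $r_n$. Then $r_n \to \infty$. Otherwise a subsequence of $g_n$ would converge in $\GL(V)$, and along it the boundary points $g_n^{-1}x$ would converge to $p$. After passing to a subsequence, $T$ and $S$ exist and are non-zero, and $ST=TS=\lim r_n^{-2}\Id=0$.

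Pick $u \in \cone$ with $Tu \neq 0$, so that $[Tu] \in \overline{\Omega}$. If $\xi \in \Omega^*$ and $\xi S \neq 0$, then $\xi S = \lim \xi g_n^{-1}/r_n$ lies in $\Omega^*$ and vanishes at $Tu$. Hence $[Tu] \in \partial\Omega$ and $\ker \xi S = H_{[Tu]}$, by Observation~\ref{obs:dual}. Since $\Omega^*$ spans $V^*$, such $\xi$ exist, and $\ker S$ is the intersection of these kernels. So $\ker S = H_{[Tu]}$, and this hyperplane misses $\Omega$.

By symmetry, $\ker T = H_y$ for some $y \in \partial\Omega$ contained in $\im S$, and this hyperplane also misses $\Omega$. Thus $S$ and $T$ have rank one and $p$ lies in neither kernel. It follows that $x = \lim g_np = \im T = [Tu]$ and $y = \im S = \lim g_n^{-1}p$.
\end{proof}

The last assertion of the proposition and Observation~\ref{obs:dual}(2) show that, for any $x,y \in \Lc(\Omega)$,
\begin{equation}\label{eq:sym}
y \in H_x \iff H_x = H_y \iff x \in H_y.
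\end{equation}

\begin{definition}
A \emph{positive pair} at $x \in \Lc(\Omega)$ is a pair $(e,\phi) \in V \times V^*$ with $[e]=x$ and $\ker \phi = H_x$ such that
\[
\phi(v)f(e) \geq 0 \quad \text{for every conormal pair } (v,f).
\]
\end{definition}

\begin{proposition}\label{prop:positive}
There is a positive pair at every $x \in \Lc(\Omega)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:limits}, and fix a conormal pair $(e',\phi')$ with $[e']=y$. We can write $T = e\phi'$ and $S = e'\phi$, where $[e]=x$ and $\ker\phi = H_x$.

Let $(v,f)$ be conormal. We may assume that $\phi(v)$ and $f(e)$ are non-zero. By Observation~\ref{obs:conormal} the pairs $(g_n^{-1}v/r_n,\, fg_n/r_n)$ are conormal, and so is their limit
\[
(Sv,\, fT) = \big(e'\phi(v),\ f(e)\phi'\big).
\]
Rescaling by $\lambda = \phi(v)^{-1}$ shows that $\big(e',\ \phi(v)f(e)\phi'\big)$ is conormal. Since $(e',\phi')$ is conormal too, $\phi(v)f(e)>0$.
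\end{proof}

\section{Consequences of positivity}

In this section $\Kb$ is $\Cb$ or $\Hb$.

\begin{corollary}\label{cor:flow}
If $(e,\phi)$ is a positive pair, then the maps $u_\tau = \Id + \tau\, e\, i\, \phi$, $\tau \in \Rb$, form a one-parameter subgroup of $G$.
\end{corollary}

\begin{proof}
Since $\phi(e)=0$, the maps $u_\tau$ are the flow of the linear vector field $X(v) = e\,i\,\phi(v)$. For a conormal pair $(v,f)$,
\[
\Real f(X(v)) = \Real\big(f(e)\,i\,\phi(v)\big) = \Real\big(i\,\phi(v)f(e)\big) = 0.
\]
So $X$ is tangent to $\Sigma$. Peano's theorem, applied in a $C^1$ chart of $\Sigma$, gives a local integral curve of $X$ inside $\Sigma$ through each of its points. By uniqueness in $V$, this curve is part of a flow line. Hence the set of times at which a flow line in $V \setminus \{0\}$ lies in $\Sigma$ is open as well as closed. A flow line starting in $\cone$ therefore never meets $\Sigma$, and so stays in $\cone$.
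\end{proof}

\begin{proposition}\label{prop:identity}
Let $(e,\phi)$ be a positive pair at $x$, and let $y \in \Lc(\Omega) \setminus H_x$. Using \eqref{eq:sym}, choose $e_y \in V$ and $\phi_y \in V^*$ with
\[
[e_y]=y, \qquad \ker\phi_y = H_y, \qquad \phi(e_y) = \phi_y(e) = 1.
\]
Then every conormal pair $(v,f)$ with $\phi(v)=1$ satisfies
\[
f(e_y) = f(e)\,\overline{\phi_y(v)}.
\]
\end{proposition}

\begin{proof}
There is a positive pair at $y$, and it has the form $(e_y\alpha, \beta\phi_y)$ with $\alpha,\beta \neq 0$. So for all conormal pairs $(v',f')$, the product $\phi_y(v')f'(e_y)$ lies in the fixed ray $R = [0,\infty)\,\beta^{-1}\alpha^{-1}$.

Put $a = \phi_y(v)$, $b = f(e_y)$, and $t = f(e)$. Note that $t = \phi(v)f(e) \geq 0$. Taking $(v',f') = (u_\tau v, fu_{-\tau})$ gives
\[
(a+i\tau)(b - ti\tau) \in R \quad \text{for all } \tau \in \Rb.
\]
Suppose that $\delta := b - t\overline{a}$ is not zero. The second factor equals $\delta + t\,\overline{(a+i\tau)}$. So, with $c = t/\abs{\delta}^2$,
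\[
\zeta + c\abs{\zeta}^2 \in R \quad \text{for all $\zeta$ in the real affine line } \ell = (a+i\Rb)\delta.
\]
A ray contains no line, so $c>0$. Dividing by $\abs{\zeta}^2$ and letting $\zeta \to \infty$ shows that $R=[0,\infty)$. Then every $\zeta \in \ell$ is real, so $\ell = \Rb$. But $\zeta + c\zeta^2<0$ for small negative $\zeta$. This contradiction shows that $b = t\overline{a}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C1}}

Assume that $\Kb$ is $\Cb$ or $\Hb$ and that $\Lc(\Omega)$ spans $V$. Fix $x \in \Lc(\Omega)$ and a positive pair $(e,\phi)$ at $x$.

\subsection{Choosing a basis}
We claim that $\Lc(\Omega) \setminus H_x$ still spans $V$. This set contains some point $y$. Let $(e',\phi')$ be a positive pair at $y$. If $[v] \in \Lc(\Omega) \cap H_x$, then $H_{[v]} = H_x \neq H_y$, and so $\phi'(v) \neq 0$, by \eqref{eq:sym}. The vector $v' = v + e'\,i\,\phi'(v)$ therefore lies outside $H_x$. It represents a limit point, by Corollary~\ref{cor:flow} and the $G$-invariance of $\Lc(\Omega)$. Since $v \in \Span(v',e')$, the claim follows.

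So there are $y_0,\dots,y_d \in \Lc(\Omega) \setminus H_x$ which span $V$. Let $e_j = e_{y_j}$ and $\phi_j = \phi_{y_j}$ be as in Proposition~\ref{prop:identity}.

\subsection{The boundary lies in a quadric}
Define a sesquilinear form on $V$ by
\[
h(v,w) = \sum_{j=0}^d \overline{\phi_j(v)}\,w_j, \quad \text{where } w = \sum_{j=0}^d e_jw_j.
\]
Since $\phi_j(e) = 1 = \phi(e_j)$, we have $h(e,\cdot) = \phi$. Let $q(v) = \Real h(v,v)$. This is the quadratic form of the Hermitian form $\frac12\big(h(v,w) + \overline{h(w,v)}\big)$.

If $(v,f)$ is conormal and $\phi(v)=1$, then Proposition~\ref{prop:identity} says that
\[
f = f(e)\,h(v,\cdot).
\]
In particular $f(e) \neq 0$. Evaluating at $v$ and at $e$ gives $h(v,v)=0$ and $h(v,e)=1$. Thus $q(v)=0$, while $q(v+e) = 1+\phi(v)+\phi(e) = 2$.

So $q$ is not identically zero, and it vanishes on $\partial\Omega \setminus H_x$. This set is dense in the hypersurface $\partial\Omega$, because $H_x$ has real codimension at least two. Hence $q$ vanishes on $\partial \Omega$.

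\subsection{The quadric is a sphere}
Diagonalize $q$, so that in suitable coordinates $V = V_+ \oplus V_- \oplus V_0$ and $q(v) = \norm{v_+}^2 - \norm{v_-}^2$. The sets $P_\pm = \{[v] : \pm q(v)>0\}$ have dense union. Each is connected or empty, since $P_\pm$ deformation retracts onto $\Pb(V_\pm)$. They miss $\partial\Omega$, so each lies in one of the two non-empty open sets $\Omega$ and $\Pb(V) \setminus \overline{\Omega}$. By density, $P_+$ and $P_-$ are both non-empty and, after changing the sign of $q$ if necessary,
\[
P_+ \subset \Omega, \qquad P_- \subset \Pb(V) \setminus \overline{\Omega}.
\]
As $V_+$ and $V_-$ are non-zero, every zero of $q$ lies in $\overline{P_+} \cap \overline{P_-} \subset \partial\Omega$. So both inclusions are equalities. Since $\Omega$ is proper, $P_-$ contains a hyperplane, and this hyperplane meets $V_+ \oplus V_0$ trivially. Therefore $\dim V_+ = 1$ and $V_0=0$. In these coordinates $\Omega = P_+ = \Bc$. \qed

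\section{Proof of Theorem~\ref{thm:C2}}

Now let $\Kb$ be any of $\Rb$, $\Cb$, $\Hb$, let $\partial\Omega$ be $C^2$, and let $x \in \Lc(\Omega)$. Take $y, g_n, r_n, T, S$ from Proposition~\ref{prop:limits}. We will twice use that $\overline{\Omega}$ contains no projective $\Kb$-line, since such a line meets every hyperplane.

\subsection{Rescaling a defining function}
In an affine chart where $\Omega$ is bounded, take a point of $\overline{\Omega}$ farthest from $y$. It is a boundary point whose tangent hyperplane does not contain $y$. Let $(v,f)$ be a conormal pair over it. Then $fS \neq 0$. Also $Tv \neq 0$, for otherwise Observation~\ref{obs:dual}(2) would give $\ker f = H_y \ni y$.

Pull a $C^2$ defining function of $\Omega$ back to $V \setminus \{0\}$ and multiply it by $\norm{\cdot}^2$. This gives a $C^2$ function $\rho$, positively homogeneous of degree two, with $\cone = \{\rho>0\}$ and $D\rho \neq 0$ on $\Sigma$. Put $v_n = g_nv/r_n$. The conormal pairs $(v_n, fg_n^{-1}/r_n)$ converge to the conormal pair $(Tv,fS)$, so
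\[
D\rho_{v_n} = c_n \Real (fg_n^{-1})/r_n
\]
for numbers $c_n$ with a positive limit. Rescale $f$ so that this limit is $1$, and let $Q(w) = \frac12 D^2\rho_{Tv}(w,w)$.

Suppose that $w_n \to w \in \ker T$ and $g_nw_n \to w' \in V$. Taylor's formula at $v_n$ and the continuity of $D^2\rho$ give
\[
\rho\big(g_n(v+w_n)\big) = r_n^2\,\rho\big(v_n + g_nw_n/r_n\big) \longrightarrow \Real f(w) + Q(w').
\]
Since $g_n$ preserves $\cone$, we conclude that
\begin{equation}\label{eq:sign}
\begin{aligned}
\Real f(w) + Q(w') > 0 &\implies [v+w] \in \overline{\Omega},\\
\Real f(w) + Q(w') < 0 &\implies [v+w] \notin \Omega.
\end{aligned}
\end{equation}

\subsection{The domain is a paraboloid}
The singular value decomposition provides orthonormal bases $(b_{n,j})_{j=0}^d$ and $(k_{n,j})_{j=0}^d$ with
\[
g_nb_{n,j} = k_{n,j}s_{n,j}, \qquad r_n = s_{n,0} \geq \dots \geq s_{n,d} = 1/r_n.
\]
Pass to a subsequence along which $b_{n,j} \to b_j$, $k_{n,j} \to k_j$, and $s_{n,j} \to s_j \in [0,\infty]$. Since $T$ and $S$ have rank one, $\ker T = \Span(b_1,\dots,b_d)$ and $y=[b_d]$. In particular $f(b_d) \neq 0$.

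\begin{lemma}
We have $s_{d-1}>0$ and $s_1<\infty$.
\end{lemma}

\begin{proof}
Suppose $s_{d-1}=0$, which forces $d \geq 2$. Every $w \in \Span(b_{d-1},b_d)$ is then a limit of vectors $w_n \in \Span(b_{n,d-1},b_{n,d})$, and $g_nw_n \to 0$. By \eqref{eq:sign}, $[v+w] \in \overline{\Omega}$ for all such $w$ with $f(w)=1$. These points form an affine $\Kb$-line, whose closure is a projective line in $\overline{\Omega}$. This is impossible, so $s_{d-1}>0$.

The conclusion of Proposition~\ref{prop:limits} is symmetric in $g_n$ and $g_n^{-1}$. So the same argument shows that the second smallest singular value of $g_n^{-1}$, which is $1/s_{n,1}$, does not tend to zero.
\end{proof}

We can now apply \eqref{eq:sign} to every $w = \sum_{j=1}^d b_j\alpha_j \in \ker T$, with
\[
w_n = \sum_{j=1}^d b_{n,j}\alpha_j, \qquad w' = \sum_{j=1}^{d-1} k_js_j\alpha_j.
\]
Give the vector $vz_0+w$ the linear coordinates $(z_0,z_1,z')$, where $z_1=f(w)$ and $z' = (\alpha_1,\dots,\alpha_{d-1})$. Then $F(z') := -Q(w')$ is a real quadratic form on $\Kb^{d-1}$. The domain $\Omega$ misses $\ker T$, so it lies in the chart $z_0=1$. Since $\Omega$ is the interior of its closure, \eqref{eq:sign} gives
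\begin{equation}\label{eq:paraboloid}
\Omega = \{ [1:z_1:z'] : \Real z_1 > F(z') \}.
\end{equation}

\subsection{The paraboloid is a ball}

\begin{lemma}\label{lem:circular}
For all $z' \in \Kb^{d-1}$ and $\lambda \in \Kb$ we have $F(z'\lambda) = \abs{\lambda}^2F(z')$.
\end{lemma}

\begin{proof}
This is clear when $\Kb=\Rb$, so let $\Kb$ be $\Cb$ or $\Hb$. By \eqref{eq:paraboloid}, the conormal functionals at a point $u = (1,z_1,z')$ of $\Sigma$ are the positive multiples of a row vector
\[
\xi = (\gamma,1,-\beta), \quad \text{where } \Real \beta = DF_{z'}.
\]
Together with Observation~\ref{obs:conormal}(3), this shows that $e = (0,1,0)$ and $\phi = z_0$ form a positive pair at $y$.

The maps $(z_1,z') \mapsto (t^2z_1,tz')$, $t>0$, preserve $\Omega$. So $[1:0:0]$ is a limit point, and its tangent hyperplane is $\{z_1=0\}$. Proposition~\ref{prop:identity}, applied to $(e,\phi)$ and this limit point, gives $\gamma = \overline{z_1}$. Since $\xi(u)=0$, the number $\beta(z') = \overline{z_1}+z_1$ is real. Hence $DF_{z'}(z'\mu) = \Real(\beta(z')\mu) = 0$ for all $z'$ and all purely imaginary $\mu$. It follows that $F(z'\exp\mu) = F(z')$, and every unit scalar has the form $\exp\mu$.
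\end{proof}

The form $F$ is positive definite. Indeed, if $F(z') \leq 0$ for some $z' \neq 0$, then by Lemma~\ref{lem:circular} the domain would contain the affine line $\{[1:1:z'\lambda] : \lambda \in \Kb\}$.

We finish as in \cite[Section 9]{Z2016}. Write $F(z') = \Real\langle z',Mz'\rangle$, where $M$ is $\Rb$-linear, symmetric, and positive definite. Right multiplications by unit scalars are orthogonal and preserve $F$, so they commute with $M$, and hence with $M^{1/2}$. Thus $M^{1/2}$ is $\Kb$-linear, and after a change of coordinates $F(z') = \norm{z'}^2$. In homogeneous form, \eqref{eq:paraboloid} now reads
\[
\abs{z_0+z_1}^2 > \abs{z_0-z_1}^2 + 4\norm{z'}^2,
\]
which defines a projective image of $\Bc$. \qed

\end{document}
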